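\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}
\newtheorem*{mainC}{Main Theorem C}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\Ext}{\mathsf E}
\newcommand{\Prd}{\mathsf P}

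\title[Fourier Restriction for Arbitrary Moran Measures]
{Fourier Restriction for Arbitrary Moran Measures:
Sharp One-Level Criteria and the Optimal Endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Li characterized $L^2(\mu)\to L^s(\R)$ extension for weighted Moran
measures whose one-level frame bounds are uniformly bounded. We treat all
weighted Moran measures on $\R^d$. For $2<s<\infty$, convergence of Li's
moment series is always equivalent to $\widehat\mu\in L^s$. When the series
converges, extension holds if an asymptotic one-level constant $\kappa_s$
is less than $1$, and fails if $\kappa_s>1/\beta_s$, where $\beta_s$ is the
extension constant of the unit cube. Both thresholds are optimal: at every
remaining value, the answer can be changed by permuting the levels. We
also determine the critical $L^q(\mu)\to L^s$ exponent from one-level
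data, for every $1<q\le\infty$ and with no hypothesis on the weights.

As an application, for every $0<\alpha<d$ we construct a spectral Salem
measure of dimension $\alpha$ for which $L^2(\mu)\to L^{2d/\alpha}(\R^d)$
extension holds. This is the endpoint left open by \L{}aba and Wang.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Put $e(t)=e^{-2\pi it}$, and let
$\widehat\nu(\xi)=\int e(\xi\cdot x)\dd\nu(x)$ denote the Fourier transform
of a complex measure $\nu$ on $\R^d$. We say that a probability measure
$\mu$ satisfies $\Ext(q,s)$ if
\[
 \|\widehat{g\mu}\|_{L^s(\R^d)}\lesssim\|g\|_{L^q(\mu)}
 \qquad(g\in L^q(\mu)).
\]
The estimate $\Ext(2,s)$ is dual to Fourier restriction from
$L^{s'}(\R^d)$ to $L^2(\mu)$. The general theorems of Mockenhaupt, Mitsis
and Bak--Seeger \cite{Mockenhaupt,Mitsis,BakSeeger}, and their refinements
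by Carnovale, Fraser and de Orellana \cite{CFdO1,CFdO2}, derive it from
decay and dimension bounds. These conditions are only sufficient.

Li \cite{Li} recently found a necessary and sufficient condition for
measures on the line with independent digits. His theorem assumes that
each digit law is bounded by a fixed multiple of the uniform law, and it
fails without this assumption \cite[Example~2.1]{Li}. The assumption
excludes sparse digit sets, such as those of the Salem measures of Lai, Shi
and Xie \cite{LSX}. We therefore ask:
\begin{quote}
\emph{How much of the restriction range of an arbitrary measure with
independent digits can be read from its individual levels?}
\end{quote}

Write $[R]=\{0,\ldots,R-1\}^d$ and $\Z_R^d=\Z^d/R\Z^d$. A \emph{level} is a
pair $(R,w)$, where $R\ge2$ is an integer and $w$ is a probability measure
on $[R]$. Given levels $(R_n,w_n)_{n\ge1}$, let $Q_n=R_1\cdots R_n$ and
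$Q_0=1$. The associated \emph{weighted Moran measure} $\mu$ is the law of
\[
 X=\sum_{n\ge1}\frac{J_n}{Q_n},
\]
where the $J_n$ are independent and $J_n$ has law $w_n$. The mask and the
extension operator of the $n$th level are
\[
 m_n(t)=\int e(b\cdot t)\dd w_n(b),\qquad
 T_nh(k)=\int h(b)\,e(b\cdot k/R_n)\dd w_n(b)\quad(k\in\Z_{R_n}^d).
\]
Norms in the variable $k$ are taken with respect to counting measure. Set
\begin{align*}
 C_n&=R_n^d\max_bw_n(b),&
 \eta_n&=\max_{k\ne0}|m_n(k/R_n)|,\\
 G_{s,n}&=\sum_{k\ne0}|m_n(k/R_n)|^s,&
 A_n(q,s)&=\|T_n\|_{L^q(w_n)\to\ell^s},
\end{align*}
and $C_*=\sup_nC_n$. Li's theorem \cite[Main Theorem~A]{Li} states that if
$d=1$, $C_*<\infty$ and $2<s<\infty$, then
\begin{equation}\label{eq:Li}
 \Ext(2,s)\iff\widehat\mu\in L^s\iff\sum_nG_{s,n}<\infty.
\end{equation}

The moments $G_{s,n}$ describe the action of $T_n$ on characters. In
general one must also test functions that correlate with no character.
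Define
\begin{equation}\label{eq:kappa}
\begin{gathered}
 a_{s,n}(\eps)=\sup\bigl\{\|T_nh\|_s:\
 \|h\|_{L^2(w_n)}\le1,\ \|T_nh\|_\infty\le\eps\bigr\},\\
 \kappa_s=\lim_{\eps\downarrow0}\limsup_{n\to\infty}a_{s,n}(\eps)
 \in[0,\infty].
\end{gathered}
\end{equation}
Let $\lambda_0$ be Lebesgue measure on $[0,1]^d$, and let $\beta_s$ be the
best constant in $\Ext(2,s)$ for $\lambda_0$. For $2<s<\infty$ the Fourier
transform has norm less than one from $L^{s'}$ to $L^s$ \cite{Beckner}, so
$\beta_s<1$.

\begin{mainA}[Proposition~\ref{prop:scalar}, Theorems~\ref{thm:L2}
and~\ref{thm:order}]
Let $\mu$ be any weighted Moran measure on $\R^d$, and let $2<s<\infty$.
\begin{enumerate}
\item[\textup{(i)}] $\widehat\mu\in L^s(\R^d)$ if and only if
$\sum_nG_{s,n}<\infty$.
\item[\textup{(ii)}] If $\sum_nG_{s,n}<\infty$ and $\kappa_s<1$, then
$\Ext(2,s)$ holds.
\item[\textup{(iii)}] If $\Ext(2,s)$ holds, then $\sum_nG_{s,n}<\infty$ and
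$\kappa_s\le1/\beta_s$.
\end{enumerate}
Both constants are optimal. For every $\kappa\in[1,1/\beta_s]$ there is a
sequence of levels with $\sum_nG_{s,n}<\infty$ and $\kappa_s=\kappa$ such
that $\Ext(2,s)$ holds for one ordering of the levels and fails for
another.
\end{mainA}

Corollary~\ref{cor:critical} gives
$\kappa_s^s\le\limsup_nC_n\eta_n^{s/2-1}$. Convergence of the moment series
forces $\eta_n\to0$, so Li's theorem falls under the case $\kappa_s=0$.
The same corollary shows that $\kappa_s\in\{0,\infty\}$ except at one
exponent at most. It follows that the supremum $p_{\rm res}(\mu)$ of the
$p\in[1,2]$ for which $L^p\to L^2(\mu)$ restriction holds always satisfies
\begin{equation}\label{eq:pres}
 p_{\rm res}(\mu)'=\inf\Bigl\{s>2:\ \sum_nG_{s,n}<\infty
 \text{ and }\sup_nA_n(2,s)<\infty\Bigr\},
\end{equation}
where $\inf\varnothing=\infty$. Thus the critical exponent does not depend
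on the order of the levels. Its attainment can depend on the order, so no
condition that is symmetric in the levels characterizes $\Ext(2,s)$ for
all weighted Moran measures.

The second result covers every input exponent. Let $\Prd(q,s)$ denote the
condition $\prod_nA_n(q,s)<\infty$.

\begin{mainB}[Theorem~\ref{thm:Lq} and Corollary~\ref{cor:Lq}]
Let $\mu$ be any weighted Moran measure on $\R^d$, let $1<q\le\infty$, and
let $s$ range over $(\max\{2,q'\},\infty)$. Then
\[
 \inf\{s:\Ext(q,s)\text{ holds}\}=\inf\{s:\Prd(q,s)\text{ holds}\}.
\]
If $C_*<\infty$, then $\Ext(q,s)$ holds if and only if
$\sum_nG_{s,n}<\infty$.
\end{mainB}

This includes the range $q>s$, where Minkowski's inequality no longer
allows one-level bounds to be multiplied. For $q\ne2$ and $C_*=\infty$ we
do not decide when the infimum is attained.

Our application concerns the best range that a fractal measure can have.
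If $\dimH\supp\mu=\alpha<d$, then $\Ext(2,s)$ requires $s\ge2d/\alpha$.
Chen and Seeger \cite{ChenSeeger} constructed Salem measures attaining this
bound when $d/\alpha$ is an integer; see also Shmerkin and Suomala
\cite{SS}. For general $\alpha$, \L{}aba and Wang \cite{LabaWang} reached
all $s>2d/\alpha$ by combining decoupling with Bourgain's $\Lambda(p)$
sets \cite{BourgainLambda}. Their iteration loses a constant at each
scale, and they left the endpoint open. Dobronravov (see
\cite{Dobronravov}) obtained the scalar statement
$\widehat\mu\in L^{2d/\alpha}$ on sets of zero $\alpha$-dimensional
Hausdorff measure. Since our criterion allows sparse digit sets, it gives
the full endpoint estimate.

\begin{mainC}[Section~\ref{sec:salem}]
For every $d\ge1$ and $0<\alpha<d$ there is a compactly supported
probability measure $\mu$ on $\R^d$ with
\[
 \dimH\supp\mu=\alpha,\qquad \mu(B(x,r))\lesssim r^\alpha,\qquad
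 |\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-\alpha/2},
\]
such that, for $1<q\le\infty$ and $1\le s<\infty$,
\[
 \Ext(q,s)\text{ holds}\iff s\ge\frac d\alpha\max\{2,q'\}.
\]
In particular, $\Ext(2,2d/\alpha)$ holds. Moreover, $\mu$ is spectral, that
is, $L^2(\mu)$ has an orthonormal basis of exponentials.
\end{mainC}

We take three ideas from \cite{Li}: the iteration of one-level bounds, the
resonant frequency grids, and the expansion of a near-extremizer around a
character. Other sources are indicated where they are used. Implicit
constants may depend on $d$, on the exponents and on $\mu$, but never on
$n$. When a single level $(R,w)$ is discussed, we drop the index $n$. We
write $u_R$ for the uniform law on $[R]$ and $D_R$ for its mask.

Section~\ref{sec:scalar} sets up the iteration and proves part (i) of Main
Theorem A. Parts (ii) and (iii) are proved in Section~\ref{sec:L2}, and
their optimality in Section~\ref{sec:order}. Sections~\ref{sec:Lq}
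and~\ref{sec:salem} contain the proofs of Main Theorems B and C.

\section{An unconditional criterion for Fourier integrability}
\label{sec:scalar}

\subsection{Normalized tails}

We work on the product space of the digits, with product measure $\Prob$.
Put $X_n=\sum_{j\le n}J_j/Q_j$ and $Z_n=Q_n(X-X_n)\in[0,1]^d$, and let
$\nu_n$ be the law of $Z_n$. For $H\in L^1(\Prob)$ define
\[
 U_nH(k)=\E[H\,e(k\cdot Z_n)],\qquad k\in\Z^d.
\]
Since $Q_nX_n\in\Z^d$ and $Z_{n-1}=(J_n+Z_n)/R_n$, we have
\begin{equation}\label{eq:U}
 U_nH(k)=U_0H(Q_nk),\qquad
 U_{n-1}[h(J_n)\phi(Z_n)](k)=T_nh(k)\,\widehat{\phi\nu_n}(k/R_n).
\end{equation}
Every complex measure $\nu$ on $[0,1]^d$ satisfies
$\widehat\nu=\widehat\nu*\psi$ for a fixed Schwartz function $\psi$, so
H\"older's inequality gives
\begin{equation}\label{eq:sampling}
 \|\widehat\nu\|_{\ell^s(\Z^d)}\lesssim\|\widehat\nu\|_{L^s(\R^d)}.
\end{equation}
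Now $U_0H$ is the restriction of $\widehat{g\mu}$ to $\Z^d$, where
$g(X)=\E(H\mid X)$. Hence $\Ext(q,s)$ implies that
$U_0:L^q(\Prob)\to\ell^s$ is bounded.

The following lemma replaces the tail estimate \cite[Lemma~2.1]{Li}.

\begin{lemma}\label{lem:tail}
Let $2<s<\infty$ and $\widehat\mu\in L^s$. Then $\nu_n\to\lambda_0$ weakly,
$\sum_nG_{s,n}<\infty$, and there is $n_0$ such that, for all $h$,
\begin{equation}\label{eq:transfer}
 \|T_nh\|_s\le2^d\,\|U_0[h(J_n)]\|_s\qquad(n\ge n_0).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sampling}, $\widehat\nu_n(k)=\widehat\mu(Q_nk)\to0$ for each
$k\in\Z^d\setminus\{0\}$. Any weak limit point of $(\nu_n)$ is thus a
measure on $[0,1]^d$ that projects to Haar measure on the torus. It gives
no mass to the boundary of the cube, and so it equals $\lambda_0$.

Consequently $\widehat\nu_n\to\widehat\lambda_0$ locally uniformly. On
$[-\frac12,\frac12]^d$ we have $|\widehat\lambda_0|\ge(2/\pi)^d$, so
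$|\widehat\nu_n|\ge2^{-d}$ there for $n\ge n_0$. Represent $\Z_{R_n}^d$ by
integer vectors $k$ with $|k|_\infty\le R_n/2$. Then \eqref{eq:U} gives
\[
 |T_nh(k)|\le2^d\,|U_0[h(J_n)](Q_{n-1}k)|,
\]
which proves \eqref{eq:transfer}. Take $h=1$ and $k\ne0$. The points
$Q_{n-1}k$ lie in the pairwise disjoint sets
$Q_{n-1}\Z^d\setminus Q_n\Z^d$. Therefore
$\sum_{n\ge n_0}G_{s,n}\le2^{ds}\|\widehat\mu\|_{\ell^s(\Z^d)}^s<\infty$.
\end{proof}

\subsection{Iteration with a change of density}

We need a weighted form of \cite[Proposition~2.2]{Li}. It also applies when
each $w_n$ is supported in a larger cube $\{0,\ldots,d(R_n-1)\}^d$, a case
used in Section~\ref{sec:salem}.

\begin{proposition}\label{prop:iteration}
Let $1\le r\le t<\infty$, $r\le q\le\infty$ and $p=(q/r)'$. Suppose that
constants $K_n\ge1$ and functions $\rho_n\ge1$ satisfy
$\|T_nh\|_t\le K_n\|h\|_{L^r(\rho_nw_n)}$ for all $n$ and $h$. Then
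\[
 \|\widehat{g\mu}\|_{L^t(\R^d)}
 \le\Bigl(\prod_nK_n\|\rho_n\|_{L^p(w_n)}^{1/r}\Bigr)\|g\|_{L^q(\mu)}.
\]
\end{proposition}

\begin{proof}
Let $H$ depend on $J_1,\ldots,J_N$, and put $F(\xi)=\E[He(\xi\cdot X_N)]$.
This function is $Q_N\Z^d$-periodic. We claim that
\begin{equation}\label{eq:induction}
 \|F\|_{L^t([0,Q_N)^d)}^r
 \le\E\Bigl[|H|^r\prod_{n\le N}K_n^r\rho_n(J_n)\Bigr].
\end{equation}
The case $N=0$ is trivial. For $N\ge1$, let
$F_b(\xi)=\E[H(J_1,\ldots,J_{N-1},b)e(\xi\cdot X_{N-1})]$. Then
$F(\zeta+Q_{N-1}k)=T_Nh_\zeta(k)$, where
$h_\zeta(b)=F_b(\zeta)e(b\cdot\zeta/Q_N)$. Sum the $t$th powers of the
moduli over $k\in[R_N]$, and integrate over $\zeta\in[0,Q_{N-1})^d$. The
hypothesis and Minkowski's inequality in $L^{t/r}$ give
\[
 \|F\|_{L^t([0,Q_N)^d)}^r
 \le K_N^r\int\|F_b\|_{L^t([0,Q_{N-1})^d)}^r\,\rho_N(b)\dd w_N(b),
\]
so \eqref{eq:induction} follows by induction.

Take $H=\E(g(X)\mid J_1,\ldots,J_N)$. By H\"older's inequality and
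independence, the right side of \eqref{eq:induction} is at most
$\|g\|_{L^q(\mu)}^r\prod_nK_n^r\|\rho_n\|_p$. Also
$F(\xi)=\E[g(X)e(\xi\cdot X_N)]\to\widehat{g\mu}(\xi)$ as $N\to\infty$.
Center the period cubes at the origin and apply Fatou's lemma.
\end{proof}

\subsection{The moment series}

\begin{proposition}\label{prop:scalar}
For every weighted Moran measure and $2<s<\infty$, one has
$\widehat\mu\in L^s(\R^d)$ if and only if $\sum_nG_{s,n}<\infty$.
\end{proposition}

\begin{proof}
Necessity is contained in Lemma~\ref{lem:tail}. For sufficiency we show
that a level with $\gamma:=G_s^{1/s}$ small in terms of $s$ and $d$
satisfies
\begin{equation}\label{eq:shifted}
 \Sigma(y):=\sum_{k\in\Z_R^d}\Bigl|m\Bigl(\frac{k+y}R\Bigr)\Bigr|^s
 \le1+2^{s-1}G_s\qquad(y\in\R^d).
\end{equation}
This is enough. Indeed, the substitution $\xi=\zeta+Q_{N-1}k$ used above
gives
\[
 \int_{[0,Q_N)^d}\prod_{n\le N}|m_n(\xi/Q_n)|^s\dd\xi
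 \le\prod_{n\le N}\sup_y\Sigma_n(y),
\]
and Fatou's lemma applies as before.

For a function $\phi$ on $[R]$, let $\|\phi\|_{(s)}$ be the
$\ell^s(\Z_R^d)$ norm of $\sum_b\phi(b)e(b\cdot k/R)$. Multiplication of
$\phi$ by $b_i/R$ corresponds to cyclic convolution in $k_i$ with a kernel
$c$, where $|c(0)|\le1/2$ and
\[
 c(l)=\frac1{R(e(l/R)-1)}
 =\frac i{2\pi}\Bigl(\frac1l+\frac1{l-R}+\frac1{l+R}\Bigr)+O(R^{-1}),
 \qquad0<|l|<R.
\]
The discrete Hilbert transform is bounded on $\ell^s(\Z)$ \cite{Riesz}.
Hence this multiplication is bounded for $\|\cdot\|_{(s)}$, uniformly in
$R$. By periodicity we may assume $|y|_\infty\le1/2$. Expanding
$e_y(b)=e(b\cdot y/R)$ in a power series, we obtain
\begin{equation}\label{eq:multiplier}
 \|(e_y-1)\phi\|_{(s)}\lesssim|y|\,\|\phi\|_{(s)}.
\end{equation}
Note that $\Sigma(y)=\|e_yw\|_{(s)}^s$, $\|w-u_R\|_{(s)}=\gamma$ and
$\|w\|_{(s)}\le2$.

Let $J,J'$ be independent with law $w$. Since
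$|\sum_b\phi(b)|\le\|\phi\|_{(s)}$, the first and second moments of $J/R$
differ by $O(\gamma)$ from those for the uniform law. The covariance matrix
in the uniform case is $\frac1{12}(1-R^{-2})I\ge\frac1{16}I$. Thus, for
small $\gamma$ and $|y|\le1/(2\sqrt d)$,
\[
 |m(y/R)|^s\le|m(y/R)|^2=\E\cos\bigl(2\pi y\cdot(J-J')/R\bigr)
 \le1-c_0|y|^2
\]
with an absolute $c_0>0$. Using \eqref{eq:multiplier} for the terms with
$k\ne0$, we get
\[
 \Sigma(y)\le1-c_0|y|^2+2^{s-1}G_s+C|y|^s.
\]
As $s>2$, this proves \eqref{eq:shifted} for $|y|_\infty\le y_0(s,d)$.

For the remaining $y$, Parseval's identity gives $\|e_yu_R\|_{(2)}=1$.
Since $R\sin(\pi x/R)\ge2\sin(\pi x/2)$ for $0\le x\le1/2$, we also have
\[
 |D_R((k+y)/R)|\le|D_R(y/R)|\le\cos(\pi|y|_\infty/2).
\]
Applying \eqref{eq:multiplier} to $w-u_R$, we conclude that
$\Sigma(y)^{1/s}\le\cos(\pi y_0/2)^{1-2/s}+C\gamma$. This is less than one
for small $\gamma$.
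\end{proof}

\section{A restriction criterion without frame bounds}\label{sec:L2}

\subsection{One-level stability}

In this subsection $w$ may be any finitely supported probability measure on
$\Z^d$. Put $\chi_k(b)=e(-b\cdot k/R)$, so that
\[
 Th(k)=\langle h,\chi_k\rangle_{L^2(w)},\qquad
 T^*f=\sum_kf(k)\chi_k,\qquad T\chi_k(l)=m((l-k)/R).
\]
We begin with functions close to one character. The argument extends the
last step of \cite[Lemma~2.3]{Li}. The exponent $r$ and the density $\rho$
are included for Section~\ref{sec:Lq}.

\begin{lemma}\label{lem:near}
Let $1<r<\infty$, $\max\{2,r\}<t<\infty$ and $A\ge1$. There are
$\delta_0\in(0,1)$ and $C$, depending only on $r,t,A$, for which the
following holds. Let $\rho\ge1$, let $\tau=\int(\rho-1)\dd w\le1$, and
suppose that $\|T\|_{L^r(\rho w)\to\ell^t}\le A$. If
$\|h\|_{L^r(\rho w)}=1$ and $\|Th\|_\infty>1-\delta_0$, then
\[
 \|Th\|_t^t\le1+2^{t-1}G_t+C\tau.
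\]
\end{lemma}

\begin{proof}
After multiplying $h$ by a character and a unimodular constant, we may
assume that $Th(0)=\int h\dd w=1-\delta$ with $0\le\delta<\delta_0$. Put
$v=h-1$ and $\bar r=\max\{2,r\}$. The functions $h$ and $1$ lie in the unit
ball of $L^r(w)$, and their midpoint has norm at least $1-\delta/2$. The
modulus of convexity of $L^r$ is at least $c_r\eps^{\bar r}$ (see
\cite{BCL}). Hence $\|v\|_{L^r(w)}^{\bar r}\lesssim\delta$. Moreover,
\[
 \int|h|^r(\rho-1)\dd w\le1-(1-\delta)^r\le r\delta,
\]
so $\int|v|^r(\rho-1)\dd w\lesssim\delta+\tau$. It follows that
$\|v\|_{L^r(\rho w)}^t\lesssim\delta^{t/\bar r}+\tau$. Writing $Th=T1+Tv$ at
the frequencies $k\ne0$, we find
\[
 \|Th\|_t^t\le(1-\delta)^t+2^{t-1}\bigl(G_t+\|Tv\|_t^t\bigr)
 \le1-\delta+2^{t-1}G_t+C\delta^{t/\bar r}+C\tau.
\]
Since $t>\bar r$, we can choose $\delta_0$ with
$C\delta_0^{t/\bar r-1}\le1$.
\end{proof}

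All other functions are treated by removing their large Fourier
coefficients and applying \eqref{eq:kappa} to the remainder. This splitting
is in the spirit of concentration-compactness \cite{Lions}.

\begin{lemma}\label{lem:critical}
Let $2<s<\infty$ and $\eps,\kappa\in(0,1)$. If $a_s(\eps)\le\kappa$ and
$G_s$ is sufficiently small in terms of $s,\eps,\kappa$, then
\[
 A(2,s)^s\le1+2^{s-1}G_s.
\]
\end{lemma}

\begin{proof}
Let $\|h\|_2=1$. Then $\eps h$ is admissible in \eqref{eq:kappa}, so
$A(2,s)\le1/\eps$. By Lemma~\ref{lem:near} with $r=2$, $t=s$ and $\rho=1$,
it remains to treat the case $\|Th\|_\infty\le1-\delta_0$. Choose
$\lambda\in(0,1)$ so small that
\[
 \vartheta:=\max\{(1-\delta_0)^{s-2},(\kappa+\lambda)^s\}
 <(1+2\lambda^2)^{-s/2}.
\]
The set $S=\{k:|Th(k)|>\lambda\eps/2\}$ has at most
$N=(2/(\lambda\eps^2))^s$ elements. We require $\gamma=G_s^{1/s}$ to satisfy
$N^2\gamma\le\lambda^2\eps/2$. Put
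\[
 x=\sum_{k\in S}|Th(k)|^2,\qquad
 h_1=\sum_{k\in S}Th(k)\chi_k,\qquad h_2=h-h_1.
\]
We have $\langle h,h_1\rangle=x$ and $\|T\chi_k-\one_{\{k\}}\|_s=\gamma$.
Therefore $\|h_1\|_2^2\le x+N^2\gamma$, and
\[
 \|h_2\|_2^2\le1-x+\lambda^2,\qquad
 \|Th_2-\one_{S^c}Th\|_s\le N\gamma\le\lambda^2\eps/2.
\]
In particular $\|Th_2\|_\infty\le\lambda\eps$. Let
$y=\max\{\|h_2\|_2,\lambda\}$. Then $h_2/y$ is admissible in
\eqref{eq:kappa}, and so $\|\one_{S^c}Th\|_s\le(\kappa+\lambda)y$. Since
$x+y^2\le1+2\lambda^2$, we obtain
\[
 \|Th\|_s^s\le(1-\delta_0)^{s-2}x+(\kappa+\lambda)^sy^s
 \le\vartheta(x+y^s)\le\vartheta(1+2\lambda^2)^{s/2}<1.\qedhere
\]
\end{proof}

The hypothesis on $a_s(\eps)$ is conveniently checked on the adjoint.

\begin{lemma}\label{lem:dual}
Let $2<s<\infty$. If
$\|T^*f\|_{L^2(w)}^2\le D\|f\|_2^2+\theta^2\|f\|_{s'}^2$ for all $f$, then
\[
 a_s(\eps)^2\le\theta^2+\eps+D\eps^{s/2-1}.
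\]
\end{lemma}

\begin{proof}
Let $h$ be admissible in \eqref{eq:kappa}. We may assume that
$y=\|Th\|_s\ge\sqrt\eps$. The function $f=y^{1-s}|Th|^{s-2}Th$ satisfies
$\|f\|_{s'}=1$ and $\|f\|_2^2\le(\eps/y)^{s-2}\le\eps^{s/2-1}$. Now use
$y=\langle Th,f\rangle\le\|T^*f\|_2$.
\end{proof}

\subsection{The two thresholds}

\begin{theorem}\label{thm:L2}
Let $\mu$ be a weighted Moran measure and $2<s<\infty$. If
$\sum_nG_{s,n}<\infty$ and $\kappa_s<1$, then $\Ext(2,s)$ holds.
Conversely, $\Ext(2,s)$ implies $\sum_nG_{s,n}<\infty$ and
\begin{equation}\label{eq:necessary}
 \kappa_s\le\limsup_{n\to\infty}A_n(2,s)\le1/\beta_s.
\end{equation}
\end{theorem}

\begin{proof}
Under the first hypothesis there are $\eps,\kappa\in(0,1)$ with
$a_{s,n}(\eps)\le\kappa$ for all large $n$. Lemma~\ref{lem:critical} gives
$\prod_nA_n(2,s)<\infty$, and Proposition~\ref{prop:iteration} with
$\rho_n=1$ gives $\Ext(2,s)$.

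Now assume $\Ext(2,s)$. The series converges by Lemma~\ref{lem:tail}, and
the first inequality in \eqref{eq:necessary} holds by definition. Let $B_n$
be the norm of $U_n:L^2(\Prob)\to\ell^s$. By \eqref{eq:U}, the sequence
$(B_n)$ is nonincreasing, and $1\le B_n\le B_0<\infty$. Denote its limit by
$B_\infty$.

\smallskip
\noindent\emph{Step 1: $B_\infty=1$.}
Fix a unit vector $H\in L^2(\Prob)$ depending on finitely many digits, and
a finite set $\Omega\subset\Z^d$. Choose unit vectors $H_n$ with
$\|U_nH_n\|_s\to B_\infty$. By conditioning on $Z_n$, we may take $H_n$ to
be a function of $Z_n$. For large $n$ we have $\|HH_n\|_2=1$, the points
$\xi+Q_nj$ with $\xi\in\Omega$ and $j\in\Z^d$ are distinct, and
\[
 U_0(HH_n)(\xi+Q_nj)
 =\E[He(\xi\cdot X_n)]\;U_n\bigl[H_ne(\xi\cdot Z_n/Q_n)\bigr](j).
\]
The first factor tends to $U_0H(\xi)$. The second differs from $U_nH_n$ by
$O(B_0|\xi|/Q_n)$ in $\ell^s$. Hence
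$B_0\ge\|U_0H\|_{\ell^s(\Omega)}B_\infty$. Taking the supremum over $H$ and
$\Omega$ gives $B_0\ge B_0B_\infty$, so $B_\infty=1$.

\smallskip
\noindent\emph{Step 2: Averaging over modulations of the tail.}
Let $\phi$ be continuous on $[0,1]^d$, and put
$H_y=h(J_n)\phi(Z_n)e(y\cdot Z_n)$. By \eqref{eq:U},
\[
 U_{n-1}H_y(k+R_nj)=T_nh(k)\,\widehat{\phi\nu_n}(k/R_n+j+y).
\]
Sum the $s$th powers of the moduli over $k\in[R_n]$ and $j\in\Z^d$, and
integrate over $y\in[0,1)^d$. The result is
$\|T_nh\|_s^s\|\widehat{\phi\nu_n}\|_{L^s}^s$. Thus
\[
 A_n(2,s)\,\|\widehat{\phi\nu_n}\|_{L^s(\R^d)}
 \le B_{n-1}\|\phi\|_{L^2(\nu_n)}.
\]
Since $\nu_n\to\lambda_0$ weakly, Step 1 and Fatou's lemma yield
\[
 \limsup_nA_n(2,s)\,\|\widehat{\phi\lambda_0}\|_{L^s(\R^d)}
 \le\|\phi\|_{L^2(\lambda_0)}.
\]
Continuous functions are dense in $L^2(\lambda_0)$, so
\eqref{eq:necessary} follows.
\end{proof}

\begin{corollary}\label{cor:critical}
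For every weighted Moran measure the following hold.
\begin{enumerate}
\item[\textup{(i)}] For $2<s<\infty$ we have
$\kappa_s^s\le\limsup_nC_n\eta_n^{s/2-1}$. If this upper limit is less than
one, then the equivalences \eqref{eq:Li} are valid.
\item[\textup{(ii)}] Let $s_b=\inf\{s>2:\sup_nA_n(2,s)<\infty\}$. Then
$\kappa_s=\infty$ for $2<s<s_b$, and $\kappa_s=0$ for $s>s_b$.
\item[\textup{(iii)}] Formula \eqref{eq:pres} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
The operator $T_nT_n^*$ is convolution with $m_n(k/R_n)$, and its
eigenvalues are the numbers $R_n^dw_n(b)$. Thus $T_nT_n^*-I$ has norm
$\eta_n$ from $\ell^1$ to $\ell^\infty$, and norm at most $C_n$ on $\ell^2$.
Interpolating as in the Stein--Tomas argument, we may apply
Lemma~\ref{lem:dual} with $D=1$ and $\theta^2=C_n^{2/s}\eta_n^{1-2/s}$.
Together with Theorem~\ref{thm:L2} and Lemma~\ref{lem:tail}, this proves
(i).

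Part (ii) follows from the inequalities
\[
 \eps A_n(2,s)\le a_{s,n}(\eps)\le\eps^{1-t/s}A_n(2,t)^{t/s}
 \qquad(0<\eps<1,\ 2<t<s).
\]
Both conditions in \eqref{eq:pres} are necessary for $\Ext(2,s)$, by
Theorem~\ref{thm:L2}. If they hold at $s$, then (ii) and the same theorem
give extension at every larger exponent. Finally, $\Ext(2,2)$ implies
$\Ext(2,s)$ for all $s>2$. This proves (iii).
\end{proof}

\section{Same levels, different endpoint behavior}\label{sec:order}

Two consecutive levels $(R,w)$ and $(R',w')$, with digits $J$ and $J'$, can
be \emph{merged} into one level with base $RR'$ and digit $R'J+J'$. This
does not change $\mu$. We use uniform laws with an added atom, as in
\cite[Example~2.1]{Li}. A long uniform level placed after such a law lowers
its constant $a_s(\eps)$ by a factor close to $\beta_s$, whereas the effects
of consecutive atoms multiply.

For $L\ge1$, let $\beta_s(L)$ be the supremum of $\|P\|_{L^s([0,L)^d)}$ over
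\begin{equation}\label{eq:poly}
 P(\xi)=\int c(b)e(b\cdot\xi/L)\dd u_L(b),\qquad\|c\|_{L^2(u_L)}\le1.
\end{equation}
Thus $\beta_s(1)=1$. The next lemma is a limit relation between Nikolskii
constants, of the kind studied in \cite{GT}.

\begin{lemma}\label{lem:beta}
For $2<s<\infty$ we have $\limsup_{L\to\infty}\beta_s(L)\le\beta_s$.
\end{lemma}

\begin{proof}
Fix a Schwartz function $\varphi\ge0$ of integral one with
$\supp\widehat\varphi\subset[-1,1]^d$. For $a>0$ put
$\psi=\one_{[0,1]^d}*a^d\varphi(a\,\cdot)$. Then $\psi\ge0$ and
$\sum_{j\in\Z^d}\psi(\cdot+j)=1$, so $\sum_j\psi(\cdot+j)^2\le1$.

A function $P$ as in \eqref{eq:poly} is $L\Z^d$-periodic and satisfies
$\|P\|_{L^2([0,L)^d)}\le1$. Hence $P(\xi)\psi(\xi/L-y)$ has
$L^2(\R^d)$ norm at most one. It is the Fourier transform of a function
supported in a cube of side $1+2a/L$. By scaling, its $L^s(\R^d)$ norm is
at most $\beta_s(1+2a/L)^{d/2-d/s}$. Averaging $s$th powers over
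$y\in[0,1)^d$ gives
\[
 \beta_s(L)\|\psi\|_s\le\beta_s(1+2a/L)^{d/2-d/s}.
\]
Let $L\to\infty$ and then $a\to\infty$, noting that $\|\psi\|_s\to1$.
\end{proof}

For $z>0$, $L\ge1$ and large $R$, define the level
\[
 W(R,L,z)=\bigl(RL,\ (1-\omega)u_{RL}+\omega u_L\bigr),
 \qquad\omega=z^2R^{-2d/s}.
\]
For $L\ge2$ it is obtained by merging $W(R,1,z)$ with a following uniform
level $(L,u_L)$.

\begin{lemma}\label{lem:spike}
The level $W(R,L,z)$ satisfies $G_s\le z^{2s}L^dR^{-d}$ and
\[
 a_s(\eps)\le z\bigl(\beta_s(L)+o(1)\bigr)+(\eps+\omega^{1/2})^{1-2/s}.
\]
Here $o(1)$ tends to zero as $R\to\infty$ with $L$ fixed, and it vanishes
when $L=1$.
\end{lemma}

\begin{proof}
At nonzero grid frequencies $|m|\le\omega$, which gives the first bound.
Let $h$ be admissible in \eqref{eq:kappa}, and write $Th=F_1+F_2$ according
to the two terms of the weight. Parseval's identity gives $\|F_1\|_2\le1$.
Since $\|h\|_{L^2(u_L)}\le\omega^{-1/2}$, we have
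$F_2(k)=\omega^{1/2}P(k/R)$ with $P$ as in \eqref{eq:poly}. Hence
$\|F_1\|_\infty\le\eps+\omega^{1/2}$, and
$\|F_1\|_s\le(\eps+\omega^{1/2})^{1-2/s}$. Finally,
\[
 \|F_2\|_s^s=z^sR^{-d}\sum_{k\in[RL]}|P(k/R)|^s.
\]
For fixed $L$, the Riemann sums on the right converge to
$\int_{[0,L)^d}|P|^s$ uniformly in $P$. They are exact when $L=1$.
\end{proof}

\begin{theorem}\label{thm:order}
Let $2<s<\infty$ and $1\le\kappa\le1/\beta_s$. There is a sequence of levels
with $\sum_nG_{s,n}<\infty$ and $\kappa_s=\kappa$ whose measure satisfies
$\Ext(2,s)$, and a rearrangement of it whose measure does not.
\end{theorem}

\begin{proof}
Choose $z_n\in(1,1/\beta_s)$ with $z_n\to\kappa$ and $\prod_nz_n=\infty$.
By Lemma~\ref{lem:beta} there are $L_n\ge2$ with $z_n\beta_s(L_n)<1$.
Lemmas~\ref{lem:spike} and~\ref{lem:critical}, applied for each $n$
separately, provide $N_n\ge2^n$ such that $W(N_n,L_n,z_n)$ has
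$A(2,s)\le1+2^{-n}$. Put $W_n=W(N_n,1,z_n)$ and $V_n=(L_n,u_{L_n})$, and
consider the sequence
\[
 W_1,V_1,W_2,V_2,\ldots.
\]
Merge each pair $W_n,V_n$. Proposition~\ref{prop:iteration} then shows that
the measure satisfies $\Ext(2,s)$.

The moment series of this sequence converges by Lemma~\ref{lem:spike},
since uniform levels have $G_s=0$. For any level $(R,w)$ with $w(0)>0$, the
unit vector $h=w(0)^{-1/2}\one_{\{0\}}$ satisfies
\begin{equation}\label{eq:atom}
 \|Th\|_\infty=w(0)^{1/2},\qquad\|Th\|_s=w(0)^{1/2}R^{d/s}.
\end{equation}
Thus $a_s(\eps)\ge z_n$ for $W_n$ when $n$ is large. Uniform levels have
$a_s(\eps)\le\eps^{1-2/s}$. Together with Lemma~\ref{lem:spike} for $L=1$,
this shows that $\kappa_s=\kappa$. Neither this value nor the moment series
is changed by a rearrangement.

Split the positive integers into consecutive finite intervals $I_j$ with
$\prod_{n\in I_j}z_n\ge j$. List the $W_n$ with $n\in I_1$, then $V_1$, then
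the $W_n$ with $n\in I_2$, then $V_2$, and so on. Merge the levels indexed
by each $I_j$. By \eqref{eq:atom}, the merged level has
$A(2,s)\ge\prod_{n\in I_j}z_n\ge j$. By \eqref{eq:necessary}, the measure
of this sequence does not satisfy $\Ext(2,s)$.
\end{proof}

\begin{remark}
These sequences have $\limsup_nC_n\eta_n^{s/2-1}=\kappa^s$. The case
$\kappa=1$ shows that the strict inequality in
Corollary~\ref{cor:critical}(i) cannot be weakened.
\end{remark}

\section{Critical exponents for all input spaces}\label{sec:Lq}

\subsection{Stability above a bounded exponent}

A one-level bound at exponent $s$ improves to a bound close to one at every
larger exponent.

\begin{lemma}\label{lem:subcritical}
Let $1<r<\infty$, $s\ge2$, $\max\{r,r',s\}<t<\infty$ and $A\ge1$. Let
$\rho\ge1$, $\tau=\int(\rho-1)\dd w\le1$, and
$\|T\|_{L^r(\rho w)\to\ell^s}\le A$. If $\eta$ is sufficiently small, then
\[
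 \|T\|_{L^r(\rho w)\to\ell^t}^t\le1+2^{t-1}G_t+C\tau.
\]
The constant $C$ and the bound on $\eta$ depend only on $r,s,t,A$.
\end{lemma}

\begin{proof}
Let $\|h\|_{L^r(\rho w)}=1$. By Lemma~\ref{lem:near} we may assume
$\|Th\|_\infty\le1-\delta_0$. Put $v=\max\{2,r'\}<t$ and
$S=\{k:|Th(k)|>\eps\}$, so that $|S|\le(A/\eps)^s$. The operator $\one_ST$
has norm at most one from $L^1(w)$ to $\ell^\infty$. Its squared norm from
$L^2(w)$ to $\ell^2$ is at most $1+|S|\eta$, by the row sums of the Gram
matrix of $(\chi_k)_{k\in S}$. Since $v'\le r$, interpolation gives
$\sum_{k\in S}|Th(k)|^v\le1+|S|\eta$. Therefore
\[
 \|Th\|_t^t\le(1-\delta_0)^{t-v}\bigl(1+(A/\eps)^s\eta\bigr)+\eps^{t-s}A^s.
\]
This is less than one if first $\eps$ and then $\eta$ is small.
\end{proof}

\subsection{Densities with summable excess}

When $q>s$, we lower the input exponent by changing the density. The
exhaustion argument below comes from the factorization theory of Nikishin,
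Maurey and Pisier; see \cite{Maurey,Pisier}. The additional point is that
the changes are summable over the levels.

\begin{lemma}\label{lem:density}
Let $2<s<q_0<q\le\infty$, and assume $\Ext(q_0,s)$ or $\Prd(q_0,s)$. For
every $r>s$ sufficiently close to $s$, there are $A<\infty$ and functions
$\rho_n\ge1$ such that, with $p=(q/r)'$,
\[
 \|T_n\|_{L^r(\rho_nw_n)\to\ell^s}\le A\quad(n\ge1),\qquad
 \sum_n\int(\rho_n^p-1)\dd w_n<\infty.
\]
\end{lemma}

\begin{proof}
On finitely many levels we can take $\rho_n=1$. Under $\Ext(q_0,s)$ we may
thus restrict attention to $n\ge n_0$, where \eqref{eq:transfer} holds. We
use the following consequence of Jensen's inequality. For independent
random signs and $F_i\in\ell^s$,
\begin{equation}\label{eq:cotype}
 \E_\pm\Bigl\|\sum_i\pm F_i\Bigr\|_s^s\ge\sum_i\|F_i\|_s^s.
\end{equation}

\smallskip
\noindent\emph{Step 1: An estimate across levels.}
Suppose that $|f_n|\le\one_{E_n}$ for finitely many $n$, and that
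$0<x=\sum_nw_n(E_n)\le2$. We claim that
\begin{equation}\label{eq:across}
 \sum_n\|T_nf_n\|_s^s\le\Lambda_0^s\,x^{s/q_0},
\end{equation}
where $\Lambda_0>0$ does not depend on the sets or the functions.

Assume $\Ext(q_0,s)$. The integer-valued variable
$Y=\sum_n\one_{E_n}(J_n)$ satisfies
$\E Y^{q_0}\lesssim\E(2^Y-1)\le e^x-1\lesssim x$. By \eqref{eq:transfer} and
\eqref{eq:cotype},
\[
 \sum_n\|T_nf_n\|_s^s
 \lesssim\E_\pm\Bigl\|U_0\sum_n\pm f_n(J_n)\Bigr\|_s^s
 \lesssim\|Y\|_{q_0}^s\lesssim x^{s/q_0}.
\]
Assume instead $\Prd(q_0,s)$. Put $A_n=A_n(q_0,s)\ge1$ and
$\lambda=(2/x)^{1/q_0}\ge1$. Testing $T_n$ on $1\pm\lambda f_n$ and using
\eqref{eq:cotype} and $s<q_0$, we get
\[
 1+\lambda^s\|T_nf_n\|_s^s\le A_n^s\bigl(1+(2\lambda)^{q_0}w_n(E_n)\bigr).
\]
Hence $\lambda^s\sum_n\|T_nf_n\|_s^s\le\sum_n(A_n^s-1)+2^{q_0+1}\sup_nA_n^s$.
This again gives \eqref{eq:across}.

\smallskip
\noindent\emph{Step 2: Exceptional digits.}
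Fix $j\ge0$ and put $\Lambda_j=2^j\Lambda_0$. Call $E\subset\supp w_n$
\emph{$j$-bad} if $\|T_nf\|_s^s>\Lambda_j^sw_n(E)$ for some $|f|\le\one_E$.
Let $E_{n,j}$ be the union of a maximal disjoint family of $j$-bad sets. By
\eqref{eq:cotype}, some $f_n$ with $|f_n|\le\one_{E_{n,j}}$ satisfies
$\|T_nf_n\|_s^s\ge\Lambda_j^sw_n(E_{n,j})$.

Define $\sigma$ by $1/\sigma=1/s-1/q_0$. By \eqref{eq:across}, a partial sum
of $\sum_nw_n(E_{n,j})$ that is at most $2$ is in fact at most
$2^{-j\sigma}\le1$. Every term is at most one, so induction on the number
of terms gives
\begin{equation}\label{eq:bad}
 \sum_nw_n(E_{n,j})\le2^{-j\sigma}.
\end{equation}

\smallskip
\noindent\emph{Step 3: The densities.}
Since $q>q_0$, for $r>s$ close to $s$ we can choose $\gamma>1$ with
$\gamma rp=\gamma(1/r-1/q)^{-1}<\sigma$. For fixed $n$, the set $E_{n,j}$ is
empty when $j$ is large. Let $j_n(b)$ be the least $j\ge0$ with
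$b\notin E_{n,j}$, and put $\rho_n=2^{\gamma rj_n}$. By \eqref{eq:bad},
\[
 \sum_n\int(\rho_n^p-1)\dd w_n
 \le\sum_{j\ge1}2^{\gamma rpj}2^{-(j-1)\sigma}<\infty.
\]
By maximality, no subset of $\{j_n=j\}$ is $j$-bad. Let $f$ be supported in
this set, with $\|f\|_{L^r(w_n)}=1$. Splitting $f$ over $\{|f|\le1\}$ and
the sets $\{2^{i-1}<|f|\le2^i\}$ gives
\[
 \|T_nf\|_s\le\Lambda_j\Bigl(1+\sum_{i\ge1}2^i2^{-(i-1)r/s}\Bigr)
 \lesssim2^j.
\]
For general $h$, H\"older's inequality and $\gamma>1$ now yield
\[
 \|T_nh\|_s\lesssim\sum_{j\ge0}2^j\|h\one_{\{j_n=j\}}\|_{L^r(w_n)}
 \lesssim\|h\|_{L^r(\rho_nw_n)}.\qedhere
\]
\end{proof}

\subsection{The product criterion}

\begin{theorem}\label{thm:Lq}
Let $\mu$ be a weighted Moran measure, $1<q\le\infty$, and
$\max\{2,q'\}<s<t<\infty$. If either $\Ext(q,s)$ or $\Prd(q,s)$ holds, then
both $\Ext(q,t)$ and $\Prd(q,t)$ hold.
\end{theorem}

\begin{proof}
All the operators involved have norm one from $L^1$ to $L^\infty$. Fix
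$1<\vartheta<t/s$. By the Riesz--Thorin theorem, the assumed property also
holds at the pair $(q_0,s_0)$ given by $q_0'=\vartheta q'$ and
$s_0=\vartheta s$. Here $1<q_0<q$ and $\max\{2,q_0'\}<s_0<t$. In either case,
\[
 \sum_nG_{s_0,n}<\infty,\qquad\sup_nA_n(q_0,s_0)<\infty.
\]
Under $\Ext$ this follows from Lemma~\ref{lem:tail}, and under $\Prd$ from
$1+G_{s_0,n}\le A_n(q_0,s_0)^{s_0}$. In particular $\eta_n\to0$.

If $q_0\le s_0$, take $r=q_0$ and $\rho_n=1$. Otherwise, take
$r\in(s_0,\min\{t,q_0\})$ and $\rho_n$ from Lemma~\ref{lem:density}. In both
cases $t>\max\{r,r',s_0\}$, and $\tau_n=\int(\rho_n-1)\dd w_n$ is summable.
By Lemma~\ref{lem:subcritical}, the hypothesis of
Proposition~\ref{prop:iteration} holds with
$K_n^t=1+2^{t-1}G_{t,n}+C\tau_n$ for all large $n$, and with some finite
$K_n$ for the others. Since $G_{t,n}\le G_{s_0,n}$, we have
\[
 \prod_nK_n\|\rho_n\|_{(q/r)'}^{1/r}<\infty.
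\]
Proposition~\ref{prop:iteration} gives $\Ext(q,t)$. By H\"older's
inequality the $n$th factor is at least $A_n(q,t)$, which gives
$\Prd(q,t)$.
\end{proof}

\begin{corollary}\label{cor:Lq}
Let $C_*<\infty$, $1<q\le\infty$ and $\max\{2,q'\}<s<\infty$. Then
$\Ext(q,s)$ holds if and only if $\sum_nG_{s,n}<\infty$.
\end{corollary}

\begin{proof}
Necessity follows from Lemma~\ref{lem:tail}. Put $r=\min\{2,q\}$. Parseval's
identity and interpolation give $A_n(r,r')\le C_*^{1/r'}$, and $r\le r'<s$.
If the series converges, Lemma~\ref{lem:subcritical} with $\rho=1$ gives
$\Prd(r,s)$. Now apply Proposition~\ref{prop:iteration}.
\end{proof}

\section{Spectral Salem measures with the optimal range}\label{sec:salem}

\subsection{Random digit sets}

Random approximation of the uniform mask appears in
\cite[Lemma~6.2]{LabaPramanik}. Following Lai, Shi and Xie \cite{LSX}, we
enlarge the digit cube and approximate a power of that mask, which allows
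Fourier dimensions above two. Estimate \eqref{eq:RIP} is a one-sided
restricted isometry bound. We prove it by Maurey's empirical method, as
used in \cite{RV,BourgainRIP,HavivRegev}.

\begin{lemma}\label{lem:random}
Let $M,L\ge3$ be integers and $R=ML$. There is a set
$B\subset\{0,\ldots,d(R-1)\}^d$, with exactly one point in each class modulo
$M\Z^d$, whose uniform law $w$ satisfies
\begin{align}
 \|m-D_R^{\,d}\|_\infty&\lesssim M^{-d/2}(\log R)^{1/2},\label{eq:flat}\\
 \|T^*f\|_{L^2(w)}^2&\lesssim\|f\|_2^2+M^{-d}(\log R)^3\|f\|_1^2
 \qquad(f:\Z_R^d\to\mathbb C).\label{eq:RIP}
\end{align}
The constants depend only on $d$.
\end{lemma}

\begin{proof}
Let $Y$ be a sum of $d$ independent variables with law $u_R$. Its mask is
$D_R^{\,d}$, and it is uniformly distributed modulo $R$, hence also modulo
$M$. For $j\in\Z_M^d$ choose $b_j$ independently, with the law of $Y$
conditioned on $Y\equiv j\pmod M$. Put $B=\{b_j\}$. The average of the laws
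of the $b_j$ is the law of $Y$.

In particular $\E m(t)=D_R(t)^d$. Apply Hoeffding's inequality
\cite{Hoeffding} at the points of a grid of mesh $R^{-d-1}$ in $[0,1)^d$.
Both masks are periodic and $O(R)$-Lipschitz, so a union bound gives
\eqref{eq:flat} with probability at least $3/4$.

For \eqref{eq:RIP}, let $\|f\|_1=1$ and regard $F=\sum_kf(k)\chi_k$ as a
function on $\Z_R^d$. Then $|F|\le1$, and $F$ is a convex combination of the
$4R^d$ functions $\pm2\chi_k$, $\pm2i\chi_k$. Put $I=\lceil d\log_2R\rceil$
and fix $1\le l\le I$. Sample $\lceil C4^l\log R\rceil$ of these functions
independently, according to the convex coefficients. By Hoeffding's
inequality and a union bound over $\Z_R^d$, some sample has an average $F'$
with $\|F-F'\|_\infty\le2^{-l-2}$. The set $V=\{|F'|>3\cdot2^{-l-2}\}$
satisfies
\begin{equation}\label{eq:sandwich}
 \{|F|>2^{-l}\}\subset V\subset\{|F|>2^{-l-1}\}.
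\end{equation}
Let $\mathcal V_l$ be the family of the sets $V$ arising from all possible
samples. It does not depend on $f$ or $B$, and
$\log|\mathcal V_l|\lesssim4^l(\log R)^2$.

For fixed $V\subset\Z_R^d$, the count $N_V=\#\{j:b_j\bmod R\in V\}$ is a sum
of independent indicators, with mean $M^d|V|/R^d$. From
$\E2^{N_V}\le\exp(\E N_V)$ we get $\Prob(N_V>2\E N_V+y)\le2^{-y}$. Hence,
with probability at least $3/4$,
\[
 M^{-d}N_V\le2R^{-d}|V|+CM^{-d}4^l(\log R)^2
 \qquad(V\in\mathcal V_l,\ 1\le l\le I).
\]
Fix $B$ for which this and \eqref{eq:flat} hold. We have
$|F|^2\le4^{-I}+4\sum_{l=1}^I4^{-l}\one_{\{|F|>2^{-l}\}}$. By
\eqref{eq:sandwich},
\begin{align*}
 \|F\|_{L^2(w)}^2
 &\lesssim\sum_{l=1}^I4^{-l}R^{-d}\,\#\{|F|>2^{-l-1}\}+M^{-d}(\log R)^3\\
 &\lesssim R^{-d}\sum_{b\in\Z_R^d}|F(b)|^2+M^{-d}(\log R)^3.
\end{align*}
The first term equals $\|f\|_2^2$, which proves \eqref{eq:RIP}.
\end{proof}

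\subsection{The construction}

\begin{proof}[Proof of Main Theorem C]
Fix $0<\alpha<d$ and put $s_0=2d/\alpha>2$.

\smallskip
\noindent\emph{Step 1: Scales and digits.}
Recursively, let $L_n=\lceil\exp(Q_{n-1}^d)\rceil$, let $M_n\ge3$ be the
least odd integer with $M_n^{d-\alpha}\ge L_n^\alpha(\log L_n)^4$, and put
$R_n=M_nL_n$. Then $\log R_n\asymp\log L_n$, and
\[
 M_n^d\asymp R_n^\alpha(\log R_n)^4,\qquad
 \log R_n\ge Q_{n-1}^d\ge2^{n-1}.
\]
Take $w_n$ from Lemma~\ref{lem:random}, and let $\mu$ be the law of
$\sum_nJ_n/Q_n$. This measure and its normalized tails $\nu_n$ are supported
in $[0,d]^d$. By \eqref{eq:flat},
\begin{equation}\label{eq:delta}
 \Delta_n:=\|m_n-D_{R_n}^{\,d}\|_\infty
 \lesssim R_n^{-\alpha/2}(\log R_n)^{-3/2}\le Q_n^{-\alpha/2}.
\end{equation}

\smallskip
\noindent\emph{Step 2: The endpoint estimate.}
Since $D_{R_n}$ vanishes at the nonzero grid frequencies,
\[
 G_{s_0,n}\le R_n^d\Delta_n^{s_0}\lesssim(\log R_n)^{-3s_0/2},
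\]
which is summable. On $\Z_{R_n}^d$ we have
$\|f\|_1^2\le R_n^\alpha\|f\|_{s_0'}^2$. By \eqref{eq:RIP},
Lemma~\ref{lem:dual} therefore applies with $D\lesssim1$ and
$\theta^2\lesssim1/\log R_n$. For a small fixed $\eps$ we obtain
$a_{s_0,n}(\eps)\le1/2$ for all large $n$. Lemma~\ref{lem:critical} gives
$\prod_nA_n(2,s_0)<\infty$, and Proposition~\ref{prop:iteration} gives
$\Ext(2,s_0)$. All three results were proved for digits in the enlarged
cube.

\smallskip
\noindent\emph{Step 3: Dimension and the exact range.}
Interpolation with the $L^1\to L^\infty$ bound, together with H\"older's
inequality, gives $\Ext(q,s)$ whenever $s\ge(d/\alpha)\max\{2,q'\}$.

The support of $\mu$ is covered by
$(M_1\cdots M_n)^d\lesssim R_n^\alpha(\log R_n)^5$ cubes of side
$d/Q_n\le d/R_n$. Thus $\dimH\supp\mu\le\alpha$. Suppose that $\Ext(q,s)$
holds. For $g=\one_{B(x,r)}$ we have
$|\widehat{g\mu}(\xi)|\gtrsim\mu(B(x,r))$ when $|\xi|\le1/(10r)$, and so
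\[
 \mu(B(x,r))\lesssim r^{dq'/s}.
\]
By the mass distribution principle, $dq'/s\le\dimH\supp\mu\le\alpha$. The
pair $(2,s_0)$ gives $\mu(B(x,r))\lesssim r^\alpha$ and
$\dimH\supp\mu=\alpha$.

If $s<s_0$, then $\widehat\mu\in L^{s_1}$ for some $s_1\in(2,s_0)$. By
H\"older's inequality, $\int|\widehat\mu(\xi)|^2|\xi|^{t-d}\dd\xi<\infty$
for $\alpha<t<2d/s_1$. Thus $\mu$ has finite $t$-energy, which contradicts
$\dimH\supp\mu=\alpha$; see \cite{Mattila}. Hence $s\ge s_0$, and the
stated range is exact.

\smallskip
\noindent\emph{Step 4: Fourier decay.}
We telescope as in \cite[Lemma~5.2]{Li}. The function
$\Psi=(\widehat\lambda_0)^d$ satisfies
\[
 |\Psi(\xi)|\lesssim(1+|\xi|)^{-d},\qquad
 \Psi(\xi)=D_R(\xi/R)^d\,\Psi(\xi/R).
\]
Put $\Pi_n(\xi)=\prod_{j\le n}m_j(\xi/Q_j)$. Then
$\Pi_n(\xi)\Psi(\xi/Q_n)\to\widehat\mu(\xi)$, and the terms with indices
$n-1$ and $n$ differ by at most $\Delta_n|\Psi(\xi/Q_n)|$. For $|\xi|\ge1$,
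\eqref{eq:delta} and $Q_{n+1}\ge2Q_n$ give
\[
 |\widehat\mu(\xi)|\lesssim
 \sum_{n\ge0}Q_n^{-\alpha/2}\min\{1,(Q_n/|\xi|)^d\}
 \lesssim|\xi|^{-\alpha/2}.
\]

\smallskip
\noindent\emph{Step 5: Spectrality.}
We use the completeness argument that goes back to Strichartz
\cite{Strichartz}. Let
\[
 \mathcal L_n=L_n\{-(M_n-1)/2,\ldots,(M_n-1)/2\}^d,\qquad
 \Gamma_N=\sum_{n\le N}Q_{n-1}\mathcal L_n.
\]
The sums are direct, the sets $\Gamma_N$ increase, and
$|\lambda|_\infty<Q_N/2$ on $\Gamma_N$. The matrix
$M_n^{-d/2}(e(b\cdot l/R_n))$, with $b\in\supp w_n$ and $l\in\mathcal L_n$,
is the Fourier matrix of $\Z_{M_n}^d$. Hence
$\sum_{l\in\mathcal L_n}|m_n((y+l)/R_n)|^2=1$ for all $y$, and by induction
\begin{equation}\label{eq:partition}
 \sum_{\lambda\in\Gamma_N}|\Pi_N(\xi+\lambda)|^2=1\qquad(\xi\in\R^d).
\end{equation}
Recall that $\widehat\mu(\xi)=\Pi_N(\xi)\widehat\nu_N(\xi/Q_N)$. Taking
$-\xi\in\Gamma_N$ in \eqref{eq:partition}, we see that the exponentials with
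frequencies in $\Gamma=\bigcup_N\Gamma_N$ are orthonormal in $L^2(\mu)$.

The identity
$\widehat\nu_{n-1}(\xi)=m_n(\xi/R_n)\widehat\nu_n(\xi/R_n)$ and
\eqref{eq:delta} show that $\widehat\nu_n\to\Psi$ locally uniformly. Thus
$|\widehat\nu_N|^2\ge c>0$ on $[-\frac34,\frac34]^d$ for large $N$. Fix
$\xi$, and put $S_n=\sum_{\lambda\in\Gamma_n}|\widehat\mu(\xi+\lambda)|^2$
and $S=\lim_nS_n\le1$. For fixed $n$ and large $N$, \eqref{eq:partition}
gives
\[
 S-S_n\ge c\Bigl(1-\sum_{\lambda\in\Gamma_n}|\Pi_N(\xi+\lambda)|^2\Bigr).
\]
Letting $N\to\infty$ gives $S-S_n\ge c(1-S_n)$, and letting $n\to\infty$
gives $S=1$. This is equality in Bessel's inequality, so every exponential
lies in the closed span of those indexed by $\Gamma$. Exponentials span a
dense subspace of $L^2(\mu)$, and therefore $\Gamma$ is a spectrum.
\end{proof}

\end{document}
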